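\documentclass[12pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[section]{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\Arm}{Arm}

\begin{document}

\title{Noise sensitivity of Voronoi percolation\\ by exchanging layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Ahlberg and Baldasso that box crossings in critical Poisson Voronoi percolation are noise sensitive with a positive exponent. The Poisson process is written as a union of identically distributed layers. Exchanging layers, and applying Cauchy--Schwarz' inequality, then bounds the effect of noise in terms of the revealment of an algorithm. No Fourier or chaos expansion, discretization or quenched estimate is involved. The polynomial threshold window, and sensitivity to the relocation of points, follow as short corollaries.
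\end{abstract}

\section{Introduction}\label{sec:intro}

A sequence of events is noise sensitive if resampling a small proportion of the underlying randomness makes the outcome nearly independent of what it was before. The notion is due to Benjamini, Kalai and Schramm~\cite{bks}, who established it for crossings in planar Bernoulli percolation. Schramm and Steif~\cite{ss} showed that the proportion may be polynomially small. Their tool was a bound on the Fourier spectrum of a function that can be computed by an algorithm which is unlikely to query any given bit.

In the continuum, noise sensitivity was proved for the Boolean model by Ahlberg, Broman, Griffiths and Morris~\cite{abgm}, and for Voronoi percolation with resampled colours by Ahlberg, Griffiths, Morris and Tassion~\cite{agmt}. Ahlberg and Baldasso~\cite{ab} treated Voronoi percolation when the points themselves are resampled. They condition on a denser Poisson process, prove a quenched one-arm estimate, and apply the Schramm--Steif theorem. Last, Peccati and Yogeshwaran~\cite{lpy} later showed how to avoid such a discretization, by proving a Schramm--Steif inequality for the Wiener--It\^o chaos expansion and general stopping sets. The sharp noise level for Voronoi crossings has been found, through much longer spectral arguments, by Vanneuville~\cite{van} and by Bhattacharjee, Peccati and Yogeshwaran~\cite{bpy}. A non-spectral approach on the lattice, based on dynamical four-arm events and quasi-multiplicativity, is due to Tassion and Vanneuville~\cite{tv}.

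In this paper we reprove the three theorems of~\cite{ab}. Our contribution is a direct passage from algorithms to noise sensitivity, which takes about a page and uses only independence, symmetry and Cauchy--Schwarz' inequality. Apart from basic facts on Poisson processes and planar duality, the results we quote are Harris' inequality and the annealed box-crossing property. Both are also inputs in~\cite{ab}.

\bigskip

{\bf Description of Voronoi percolation.} Let $S:=[0,1]^2$ and let $\Omega$ be the set of finite subsets of $S\times\{\text{red},\text{blue}\}$. For real $n>0$ and $p\in[0,1]$, let $\PP_{n,p}$ be the law of a Poisson process $\eta$ on $S$ of intensity $n$ whose points are independently blue with probability $p$ and red otherwise. Each $y\in S$ receives the colour of the nearest point of $\eta$, and both colours in the case of a tie between them. If $\eta$ is empty, then all of $S$ is red. Rectangles are non-degenerate and have sides parallel to the axes. For a rectangle $R\subseteq S$, let $f_R:\Omega\to\{0,1\}$ be the indicator that a blue path crosses $R$ horizontally. Almost surely, $f_R(\eta)=0$ precisely when a red path crosses $R$ vertically.

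A function on $\Omega$ is {\bf increasing} if its value cannot go down when a blue point is added or a red point is removed. The function $f_R$ is an example. Harris' inequality~\cite[Theorem~20.4]{lp} states that two increasing events, or two decreasing events, are positively correlated.

The {\bf box-crossing property} was proved in the plane by Tassion~\cite{tassion}. We use the version for a half-plane $\HH$, from~\cite[Lemma~3.7]{agmt}. Consider the model at $p=1/2$ generated by a Poisson process on $\HH$, whose intensity is immaterial by scaling.
\begin{itemize}
\item[(BC)] For every $\rho>0$ there is $c(\rho)>0$ such that each rectangle in $\HH$ of aspect ratio $\rho$, with a side parallel to $\partial\HH$, is crossed by a red path in the direction perpendicular to $\partial\HH$ with probability at least $c(\rho)$.
\end{itemize}
By symmetry the same holds for blue paths.

\bigskip

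{\bf Description of results.} Let $\eta$ have law $\PP_{n,1/2}$. To obtain $\eta(\epsilon)$, delete each point of $\eta$ independently with probability $\epsilon$, and add an independent configuration with law $\PP_{\epsilon n,1/2}$. For bounded measurable $f:\Omega\to\RR$, set
\[
Q_n(f,\epsilon):=\EE\big[f(\eta)f(\eta(\epsilon))\big]-\EE\big[f(\eta)\big]^2 .
\]
The main theorem says that $f_R$ is noise sensitive, with a positive noise sensitivity exponent.

\begin{theorem}\label{teo:ns}
There exists $\alpha>0$ such that, for every rectangle $R\subseteq S$, all large $n$ and all $\epsilon\in[n^{-\alpha},1]$,
\[
0\le Q_n(f_R,\epsilon)\le n^{-\alpha}.
\]
\end{theorem}

The other two theorems of~\cite{ab} will be deduced from this one, with the same $\alpha$. The first is a quantitative form of the sharp threshold of Bollob\'as and Riordan~\cite{br}.

\begin{theorem}\label{teo:tw}
For every rectangle $R\subseteq S$ and $\gamma\in(0,\alpha)$, as $n\to\infty$,
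\[
\PP_{n,1/2-n^{-\gamma}}[f_R=1]\to0\quad\text{and}\quad\PP_{n,1/2+n^{-\gamma}}[f_R=1]\to1 .
\]
\end{theorem}

The second concerns a perturbation that conserves the number of points of each colour. Let $\eta^*$ be obtained from $\eta$ by moving each point, independently with probability $\epsilon$, to an independent uniform position in $S$.

\begin{theorem}\label{teo:move}
For every rectangle $R\subseteq S$, all large $n$ and all $\epsilon\in[n^{-\alpha},1]$,
\[
0\le\EE\big[f_R(\eta)f_R(\eta^*)\big]-\EE\big[f_R(\eta)\big]^2\le 5n^{-\alpha/2}.
\]
\end{theorem}

\bigskip

{\bf Proof overview.} We show that if $f$ is determined by an algorithm that looks at each small box with probability at most $\delta$, then $Q_n(f,\epsilon)$ is at most of order $\sqrt\delta/\epsilon$. Take $\epsilon=1/k$ and view $\eta$ as a union of $k$ layers, one of which is resampled by the noise. In the boxes that the algorithm queries, we replace the other $k-1$ layers by fresh ones, one at a time. This writes $Q_n(f,\epsilon)$ as a telescoping sum. The algorithm cannot tell the layers apart, so in each term we may exchange the layer being replaced with the noisy one. After this exchange the terms coming from different boxes are orthogonal, and Cauchy--Schwarz' inequality gives the bound.

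The inequality itself is not new. The chaos estimate of~\cite{lpy} gives a bound of order $\delta/\epsilon^2$, which is stronger but becomes small in the same range $\epsilon\gg\sqrt\delta$. That estimate, together with an algorithm such as the one in Section~\ref{sec:alg}, is the shortest earlier route to Theorem~\ref{teo:ns} that we know of. What we add is a proof that needs neither the chaos expansion nor the theory of stopping sets.

Several ingredients are borrowed. Resampling along the run of an algorithm is the idea behind the inequality of O'Donnell, Saks, Schramm and Servedio~\cite{osss}, which Duminil-Copin, Raoufi and Tassion~\cite{drt} applied to boxes in Voronoi percolation. A union of $k$ independent Poisson processes is used, for a different variance bound, in~\cite{att,ab}. Exchanging a variable with an independent copy is familiar from proofs of the Efron--Stein inequality, see~\cite[Chapter~3]{blm}. The exploration from a random line and the one-arm bound are standard, see~\cite{bks,ss,tassion,ab}.

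\bigskip

{\bf Structure of the paper.} Section~\ref{sec:poisson} contains the general inequality. In Section~\ref{sec:alg} we present the algorithm and bound its revealment. Theorems~\ref{teo:ns} and~\ref{teo:tw} are proved in Section~\ref{sec:nstw}, and Theorem~\ref{teo:move} in Section~\ref{sec:move}.

\section{Analysis of Poisson functionals}\label{sec:poisson}

In this section $\eta$ has law $\PP_{n,1/2}$ and $f:\Omega\to\RR$ is any bounded measurable function. Geometry plays no role.

\subsection{Noise and conditioning}\label{subsec:noise}

Give the points of $\eta$ independent uniform labels in $[0,1]$. Let $\zeta_\epsilon$ consist of the points with label at most $\epsilon$, and $\xi_\epsilon$ of the remaining ones. These are independent Poisson processes, and $\eta(\epsilon)$ is the union of $\xi_\epsilon$ and an independent copy of $\zeta_\epsilon$. Given $\xi_\epsilon$, the configurations $\eta$ and $\eta(\epsilon)$ are independent and have the same law, so
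\begin{equation}\label{eq:var}
Q_n(f,\epsilon)=\var\big(\EE[f(\eta)\,|\,\xi_\epsilon]\big).
\end{equation}
The conditional expectation does not change if we also condition on the labels of the points in $\xi_\epsilon$, and the resulting sigma algebras decrease with $\epsilon$. Hence $Q_n(f,\epsilon)$ is non-negative and non-increasing in $\epsilon$.

\subsection{Revealment of algorithms}

Partition $S$ into finitely many measurable sets, called boxes and indexed by $i\in I$. To {\bf query} a box is to observe the coloured points of $\eta$ in it. An {\bf algorithm} $\cA$ queries distinct boxes one at a time. Whether it stops, and which box it queries next, is a measurable function of an independent random seed and of what it has observed so far. It {\bf determines} $f$ if $f(\eta)$ is almost surely a function of the seed and of all its observations. With $J$ denoting the set of queried boxes, the {\bf revealment} of $\cA$ is
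\[
\delta(\cA):=\max_{i\in I}\PP[i\in J].
\]

\begin{proposition}\label{prop:main}
If $\cA$ determines $f$, then for every $\epsilon\in(0,1]$,
\[
Q_n(f,\epsilon)\le\frac{2\sqrt{\delta(\cA)}}{\epsilon}\,\var\big(f(\eta)\big).
\]
\end{proposition}

\begin{proof}
Write $F:=f(\eta)$ and $\|\cdot\|$ for the $L^2$-norm. We may assume that $\EE[F]=0$ and $\epsilon<1$. Put $k:=\lceil1/\epsilon\rceil$. Since $1/k\le\epsilon$ and $k-1\le1/\epsilon$, it suffices to prove that $Q_n(f,1/k)\le2(k-1)\sqrt{\delta(\cA)}\,\|F\|^2$.

For $i\in I$ and $1\le j\le k-1$, let the \emph{layers} $X_{ij}$, $Y_{ij}$ and $Z_i$ be independent, each distributed as the restriction to box $i$ of a configuration with law $\PP_{n/k,1/2}$. Set
\[
\xi:=\bigcup_{i,j}X_{ij},\qquad\zeta:=\bigcup_iZ_i,\qquad\eta:=\xi\cup\zeta,\qquad g(\omega):=\EE[f(\omega\cup\zeta)].
\]
Then $g(\xi)=\EE[F\,|\,\xi]$, and~\eqref{eq:var} gives $Q_n(f,1/k)=\EE[Fg(\xi)]$. We run $\cA$ on $\eta$, and use two exchanges, both of which preserve the joint law of the layers and the seed.
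\begin{enumerate}[\quad(a)]
\item Exchanging $Z_i$ with $X_{ij}$ does not change $\eta$. It thus changes neither $F$ nor the run of $\cA$.
\item Exchanging $Z_i$ with $Y_{ij}$ does not change $\xi$, and changes $\eta$ only in box $i$. It thus changes neither whether $i$ is queried, nor the sequence of boxes queried before $i$.
\end{enumerate}

\emph{Step 1: The effect of a single layer.} Let $V_i:=\xi\setminus X_{i1}$ and
\[
D_i:=g(V_i\cup Z_i)-g(V_i\cup Y_{i1}).
\]
Exchange~(b), with $j=1$, reverses the sign of $D_i$ and fixes $D_h$ for $h\ne i$. So the $D_i$ are orthogonal. Write $\xi^i:=V_i\cup Y_{i1}$. Using exchange~(a), and then integrating out $\zeta$, we get
\[
\EE[FD_i]=\EE\big[F\big(g(\xi)-g(\xi^i)\big)\big]=\EE\big[g(\xi)\big(g(\xi)-g(\xi^i)\big)\big]=\tfrac12\|D_i\|^2,
\]
where the last step holds because $\xi$ and $\xi^i$ have the same law, and $g(\xi)-g(\xi^i)$ has the law of $D_i$. Summing over $i$ gives $\frac12\sum_i\|D_i\|^2\le\|F\|\,(\sum_i\|D_i\|^2)^{1/2}$, that is,
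\begin{equation}\label{eq:energy}
\sum_{i\in I}\|D_i\|^2\le4\|F\|^2 .
\end{equation}

\emph{Step 2: Resampling along the algorithm.} Starting from $\xi$, go through the boxes $i\in J$ in the order in which they were queried, and in each of them replace $X_{ij}$ by $Y_{ij}$ for $j=1,\dots,k-1$ in turn. Step $(i,j)$ turns a configuration $W_{ij}\cup X_{ij}$ into $W_{ij}\cup Y_{ij}$, where $W_{ij}$ is the union of the layers left in place at that step. Note that $W_{ij}$ contains none of the layers $X_{ij}$, $Y_{ij}$, $Z_i$.

At any stage of $\cA$, conditional on the seed and the observations so far, all $Y$-layers and all layers in boxes not yet queried still have their original joint law. Indeed, the event that the run so far is a given sequence of boxes depends only on the seed and on $\eta$ in these boxes. In particular, the configuration $\xi'$ obtained after all replacements is independent of the seed and the observations, and hence of $F$. So $\EE[Fg(\xi')]=0$, and telescoping gives
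\[
\EE[Fg(\xi)]=\sum_{j=1}^{k-1}\sum_{i\in I}\EE\Big[F\,\one_{\{i\in J\}}\big(g(W_{ij}\cup X_{ij})-g(W_{ij}\cup Y_{ij})\big)\Big].
\]
Apply exchange~(a) in the term $(i,j)$. It fixes $F$, $J$ and $W_{ij}$, and therefore
\begin{equation}\label{eq:identity}
Q_n(f,1/k)=\sum_{j=1}^{k-1}\EE\Big[F\sum_{i\in I}\Delta_{ij}\Big],
\end{equation}
where
\[
\Delta_{ij}:=\one_{\{i\in J\}}\big(g(W_{ij}\cup Z_i)-g(W_{ij}\cup Y_{ij})\big).
\]

\emph{Step 3: Orthogonality.} Fix $j$ and distinct boxes $h$ and $i$, and let $E$ be the event that both are queried, with $h$ first. Exchange~(b) preserves $E$. On $E$ it fixes $W_{ij}$, and so reverses the sign of $\Delta_{ij}$. On $E$ it also fixes $\Delta_{hj}$, since the only layers from box $i$ that enter $\Delta_{hj}$ are $X$-layers. Hence $\EE[\Delta_{hj}\Delta_{ij}\one_E]=0$. The same holds with $i$ queried first, so $\Delta_{hj}$ and $\Delta_{ij}$ are orthogonal.

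Next, condition on the seed and the observations at the moment when $\cA$ decides to query $i$. As noted in Step~2, the layers that make up $W_{ij}$, together with $Z_i$ and $Y_{ij}$, then have their original joint law. Thus $(W_{ij},Z_i,Y_{ij})$ is conditionally distributed as $(V_i,Z_i,Y_{i1})$, and $\|\Delta_{ij}\|^2=\PP[i\in J]\,\|D_i\|^2$. By orthogonality and~\eqref{eq:energy},
\[
\Big\|\sum_{i\in I}\Delta_{ij}\Big\|^2=\sum_{i\in I}\PP[i\in J]\,\|D_i\|^2\le4\,\delta(\cA)\,\|F\|^2 .
\]
By Cauchy--Schwarz' inequality, each of the $k-1$ terms in~\eqref{eq:identity} is at most $2\sqrt{\delta(\cA)}\,\|F\|^2$, as required.
\end{proof}

\section{An exploration with low revealment}\label{sec:alg}

Throughout this section $\eta$ has law $\PP_{n,1/2}$ and $n$ is large. Let $r:=1/\lceil n^{1/4}\rceil$, and take as boxes the closed squares of the grid of mesh $r$ in $S$. We ignore the null event that a point of $\eta$ lies on a grid line.

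Let $\cB$ be the set of blue $y\in S$ that lie within distance $r$ of a point of $\eta$. Whether $y\in\cB$ is decided by the points of $\eta$ within distance $r$ of $y$. Let $\tilde f_R(\eta)$ be the indicator that $\cB$ contains a horizontal crossing of $R$. On the event $G$ that every $y\in S$ lies within distance $r$ of a point of $\eta$, the set $\cB$ is the whole blue region, and so $\tilde f_R=f_R$. Since $G$ occurs if each square in the grid of mesh $r/2$ contains a point,
\begin{equation}\label{eq:G}
\PP[G^c]\le4r^{-2}\exp(-nr^2/4)\le1/n .
\end{equation}

\subsection{The algorithm}

The \emph{neighbours} of a box are the boxes that intersect it, itself included. To \emph{inspect} a box is to query, in some fixed order, those of its neighbours that have not yet been queried. This reveals the part of $\cB$ in the box.

\begin{algorithm}[!ht]\caption{(Horizontal crossing of $R=[a,b]\times[a',b']$ in $\cB$)}\label{alg:crossing}
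\begin{algorithmic}[1]
\State Draw $x_0$ uniformly from $[a,b]$, let $L:=\{x_0\}\times[a',b']$, and inspect every box that meets $L$.
\State While some uninspected box is joined to $L$ by a path in $\cB\cap R$ that stays in the union of the inspected boxes, inspect the first such box in a fixed ordering.
\State Return $1$ if the part of $\cB$ in the inspected boxes contains a horizontal crossing of $R$, and $0$ otherwise.
\end{algorithmic}
\end{algorithm}

Once the algorithm has stopped, no path in $\cB\cap R$ that starts on $L$ can leave the union of the inspected boxes, for at its first exit time it would have reached an uninspected box. Every horizontal crossing of $R$ meets $L$. Hence Algorithm~\ref{alg:crossing} determines $\tilde f_R$.

\subsection{One-arm estimates}

We first transfer (BC) to the square. Let $T\subseteq S$ be a rectangle of aspect ratio $\rho$, at distance more than $r$ from the left and right sides of $S$ and from at least one other side. Extend $\eta$ to a Poisson process on the half-plane that contains $S$ and is bounded by the line through the fourth side. The new points are at distance more than $r$ from $T$, so on $G$ they do not affect the colouring of $T$. By (BC) and~\eqref{eq:G}, for either colour and $n\ge2/c(\rho)$,
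\begin{equation}\label{eq:bc}
\PP[T\text{ is crossed vertically by a path of that colour}]\ge c(\rho)/2 .
\end{equation}
The statement may of course be rotated by a right angle.

For $z\in S$, let $\Arm(z)$ be the event that a path in $\cB$ joins $\{y:\|y-z\|_\infty\le2r\}$ to $\{y:\|y-z\|_\infty\ge\sqrt r\}$.

\begin{lemma}\label{lemma:arm}
There exists $\beta\in(0,1/8)$ such that $\PP[\Arm(z)]\le n^{-\beta}$ for all large $n$ and all $z\in S$.
\end{lemma}

\begin{proof}
Consider the scales $\ell=4r,4^2r,\dots$ with $3\ell\le\sqrt r$, whose number is of order $\log n$. Let $A_\ell$ be the event that a path in $\cB$ crosses the annulus $\{\ell\le\|y-z\|_\infty\le3\ell\}$ from its inner to its outer boundary. The event $\Arm(z)$ implies every $A_\ell$. These events are independent, since the $r$-neighbourhoods of the annuli are disjoint. It thus suffices to bound $\PP[A_\ell]$ away from $1$, uniformly in $\ell$, $z$ and large $n$.

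A crossing that ends on the right side of the annulus can exist only if $z_1+3\ell\le1$, and it must then cross $[z_1+\ell,z_1+2\ell]\times[z_2-3\ell,z_2+3\ell]$ horizontally. If this rectangle sticks out of $S$, slide it vertically until it just fits. The resulting rectangle $T$ contains the part of the old one that lay in $S$. It is at distance at least $\ell>r$ from the left and right sides of $S$, and far from the top or the bottom. By~\eqref{eq:bc}, with probability at least some absolute constant $c>0$ it has a vertical red crossing, and hence no horizontal blue one. The other three sides are handled in the same way. The absence of a blue crossing is a decreasing event, so Harris' inequality gives $\PP[A_\ell]\le1-c^4$.
\end{proof}

\subsection{Revealment of the algorithm}

Let $\cA$ denote Algorithm~\ref{alg:crossing}. The box with centre $z$ is queried only if one of its neighbours meets $L$, or is joined to $L$ by a path in $\cB$. In that case either $|x_0-z_1|\le\sqrt r$ or $\Arm(z)$ occurs. Setting $\alpha:=\beta/5$, we conclude from Lemma~\ref{lemma:arm} that, for large $n$,
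\begin{equation}\label{eq:revealment}
\delta(\cA)\le\frac{2n^{-1/8}}{b-a}+n^{-\beta}\le n^{-4\alpha}.
\end{equation}

\section{Noise sensitivity and the threshold window}\label{sec:nstw}

The main theorem is now immediate.

\begin{proof}[Proof of Theorem~\ref{teo:ns}]
The lower bound is contained in~\eqref{eq:var}. By~\eqref{eq:G}, replacing $f_R$ by $\tilde f_R$ changes each of the two terms in the definition of $Q_n$ by at most $2/n$. Since $\var(\tilde f_R(\eta))\le1/4$, Proposition~\ref{prop:main} and~\eqref{eq:revealment} give
\[
Q_n(f_R,\epsilon)\le\frac{n^{-2\alpha}}{2\epsilon}+\frac4n\le n^{-\alpha}
\]
for all large $n$ and all $\epsilon\ge n^{-\alpha}$.
\end{proof}

That quantitative noise sensitivity limits the width of the threshold window is a known principle, see e.g.~\cite{lpy}. Here it follows by sprinkling.

\begin{proof}[Proof of Theorem~\ref{teo:tw}]
We first note that there is $c_R>0$ such that, for large $n$,
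\begin{equation}\label{eq:nondeg}
c_R\le\PP_{n,1/2}[f_R=1]\le1-c_R .
\end{equation}
Indeed, cut $R$ into three equal horizontal strips, and consider the middle one. Horizontal blue crossings of its left two thirds and of its right two thirds, and a vertical blue crossing of their overlap, together contain a horizontal crossing of $R$. The bound~\eqref{eq:bc} applies to all three, and Harris' inequality gives the lower bound. The same argument for vertical red crossings gives the upper bound.

Fix an integer $m\ge1$ and let $\theta:=n^{-\gamma}$. Let $\xi$ have law $\PP_{(1-2\theta)n,1/2}$. Let $U_1,\dots,U_m$ be Poisson processes of blue points, and $U_0$ a Poisson process of red points, each of intensity $2\theta n/m$, with all processes independent. Then $\xi\cup U_1\cup\dots\cup U_m$ has law $\PP_{n,1/2+\theta}$. Moreover, $\xi\cup U_0\cup U_1$ has law $\PP_{n',1/2}$, and $\xi$ is what remains of it when points are deleted with probability $\epsilon$, where
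\[
n'=(1-2\theta+4\theta/m)n\sim n\quad\text{and}\quad\epsilon=\frac{4\theta n}{mn'}\sim\frac4m\,n^{-\gamma}.
\]
The variable $q:=\EE[f_R(\xi\cup U_0\cup U_1)\,|\,\xi]$ has mean at least $c_R$, by~\eqref{eq:nondeg}. Its variance is $Q_{n'}(f_R,\epsilon)$, which tends to zero by Theorem~\ref{teo:ns}, as $\gamma<\alpha$.

Given $\xi$, the events $\{f_R(\xi\cup U_j)=1\}$, for $1\le j\le m$, are independent. Since $f_R$ is increasing, each has conditional probability at least $q$, and each implies a crossing in $\xi\cup U_1\cup\dots\cup U_m$. By Chebyshev's inequality,
\[
\PP_{n,1/2+\theta}[f_R=0]\le\EE\big[(1-q)^m\big]\le(1-c_R/2)^m+4c_R^{-2}\var(q).
\]
Letting $n\to\infty$ and then $m\to\infty$ proves the second limit. The first follows in the same way, with the colours interchanged and $1-f_R$ in place of $f_R$.
\end{proof}

\section{Conservative dynamics}\label{sec:move}

In~\cite{ab}, relocation is compared with resampling through a square-root stability estimate, built on work of Broman, Garban and Steif~\cite{bgs}. We make the same comparison using only that $f_R$ is increasing.

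\begin{proof}[Proof of Theorem~\ref{teo:move}]
With the notation of Section~\ref{subsec:noise}, let $\zeta=\zeta_\epsilon$ be the set of points that are moved, and $\xi=\xi_\epsilon$ the rest. Let $M$ and $N$ be the numbers of blue and of red points in $\zeta$. For integers $s,t\ge0$, let $\phi(\xi,s,t)$ be the probability of a horizontal blue crossing of $R$ when $s$ blue and $t$ red independent uniform points are added to $\xi$. Given $(\xi,M,N)$, the configurations $\eta$ and $\eta^*$ are independent and have the same law. The covariance to be bounded is therefore
\[
Q^*:=\var\big(\phi(\xi,M,N)\big)=\var\big(\EE[f_R(\eta)\,|\,\xi,M,N]\big)\ge0 .
\]
Exactly as in Section~\ref{subsec:noise}, this is non-increasing in $\epsilon$, so we may assume that $\epsilon\le1/2$. With $(M',N')$ an independent copy of $(M,N)$, we have
\begin{equation}\label{eq:compare}
\begin{aligned}
Q^*-Q_n(f_R,\epsilon)&=\EE\Big[\phi(\xi,M,N)\big(\phi(\xi,M,N)-\phi(\xi,M',N')\big)\Big]\\
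&\le\EE\big|\phi(\xi,M,N)-\phi(\xi,M',N)\big|\\
&\qquad+\EE\big|\phi(\xi,M',N)-\phi(\xi,M',N')\big| .
\end{aligned}
\end{equation}
The function $\phi$ is non-decreasing in $s$ and non-increasing in $t$. Given the four counts, neither of the last two differences changes sign as $\xi$ varies, so we may integrate out $\xi$ inside the absolute values. This replaces $\phi$ by $\psi(s,t):=\EE[\phi(\xi,s,t)]$, and shows that each of the two terms is at most $2\var(\psi(M,N))^{1/2}$. Finally, $\psi(M,N)=\EE[f_R(\eta)\,|\,M,N]$, the counts are functions of $\zeta$, and $(\eta,\zeta)$ has the law of $(\eta,\xi_{1-\epsilon})$. Hence, by~\eqref{eq:var},
\[
\var\big(\psi(M,N)\big)\le\var\big(\EE[f_R(\eta)\,|\,\zeta]\big)=Q_n(f_R,1-\epsilon).
\]
Combining this with~\eqref{eq:compare} and Theorem~\ref{teo:ns}, we obtain
\[
Q^*\le Q_n(f_R,\epsilon)+4\sqrt{Q_n(f_R,1-\epsilon)}\le5n^{-\alpha/2}.\qedhere
\]
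\end{proof}

\end{document}
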